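# A quenched Ray–Knight theorem with spikes for randomly biased walks on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of visits that a diffusive or subdiffusive randomly biased walk pays to each generation of a Galton–Watson tree during $n$ excursions. Kagan found the limit law in one critical generation, in probability with respect to the environment. We find the limit of the whole profile, for almost every environment. For $\kappa\ge2$ it is a Feller diffusion, and convergence is uniform away from the root. For $1<\kappa<2$ it is a stable continuous-state branching process carrying vertical spikes, and convergence fails in all four Skorokhod topologies. The spikes change the law of the largest local time, which we compute. We also obtain a formula for the scaling constant and the limit of the local times at deterministic times.

## 1. Introduction

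### 1.1 The model

Under $\mathbf P$, let $\omega$ be a weighted Galton–Watson tree with root $e$. Write $x^*$ for the parent of $x$. The finite families of positive weights $(A_y)_{y^*=x}$ are i.i.d. Put
$$c(x)=\prod_{e<y\le x}A_y,\qquad W_k=\sum_{|x|=k}c(x),\qquad m(p)=\mathbf E\sum_{|x|=1}A_x^p .$$
In the notation of [K], $c(x)=e^{-V(x)}$ and $m=e^{\psi}$.

Under the quenched law $P^\omega$, the walk $X$ starts at $e$. From $x$ it jumps to $x^*$ with weight $1$ and to a child $y$ with weight $A_y$. It is reflected at an extra vertex $e^*$. Let $\tau^n$ be the time of its $n$-th step from $e^*$ to $e$, and set
$$L_k(j)=\#\{1\le i\le j:|X_i|=k\},\qquad L_k^{(n)}=L_k(\tau^n).$$

Throughout, we assume $m(1)=1$ and one of the following.

* **Case $1<\kappa\le2$.** We have $m(\kappa)=1$, $m<1$ on $(1,\kappa)$, and $\mathbf E[W_1^\kappa+\sum_{|x|=1}A_x^\kappa\log^+A_x]<\infty$. If $\kappa<2$, there is no $h>0$ such that almost surely all $\log A_x$ lie in $h\mathbb Z$.
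* **Case $\kappa>2$.** We have $m(2)<1$ and $\mathbf EW_1^2<\infty$. The equation $m=1$ need not have a second root.

The assumptions of [K] imply these, since $W_1^\kappa\le\sum A_x^\kappa+(\sum_{x\ne y}A_xA_y)^{\kappa/2}$ for $\kappa\le2$. Set $\alpha=\kappa\wedge2$, and let
$$\ell_n=n^{\kappa-1},\qquad \ell_n=n/\log n,\qquad \ell_n=n$$
for $\kappa<2$, $\kappa=2$ and $\kappa>2$ respectively.

The martingale $\mathbf W=(W_k)_{k\ge0}$ has a limit $W$, which is almost surely positive on survival. We write $\mathbf W^x$ and $W^x$ for the same objects in the subtree rooted at $x$.

### 1.2 Previous results

* Aïdékon and de Raphélis [AR] and de Raphélis [dR] proved that $|X|$, rescaled, converges to a multiple of the $\alpha$-stable height process. For $\kappa\le2$ this assumes non-lattice weights, and the constant contains a limit that [dR] leaves uncomputed.
* Rousselin [Ro] proved, under hypotheses implied by ours, that the annealed probability of reaching generation $k$ in one excursion has order $k^{-1/(\kappa-1)}$, $1/(k\log k)$ or $1/k$ in the three cases. He also proved that the ratio of the quenched to the annealed probability tends to $W$ almost surely.
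* Kagan [K] found the exact asymptotics of these probabilities, in terms of a tail constant from [dR]. His main theorem states that, **for one fixed $a>0$**, $L^{(n)}_{\lfloor a\ell_n\rfloor}/2n$ converges in law to the value at time $a$ of a stable continuous-state branching process (CSBP) started from $W$. The quenched laws converge **in probability** with respect to the environment. He deduces a Yaglom theorem in the same sense.

Local time at the root is treated in [K2], and the largest local time of a single edge in [CR]. I know of no earlier limit theorem for the profile $k\mapsto L_k^{(n)}$ or for its maximum.

### 1.3 The limit object

Let $\hat A_1,\hat A_2,\dots$ be i.i.d. with $Ef(\hat A)=\mathbf E\sum_{|x|=1}A_xf(A_x)$. Put $\Pi_k=\hat A_1\cdots\hat A_k$ and $H=\sum_{k\ge0}\Pi_k$. For $\kappa\le2$ let $m'(\kappa)=\mathbf E\sum_{|x|=1}A_x^\kappa\log A_x\in(0,\infty)$. Define
$$\mathsf b=\mathbf E\sum_{\substack{|x|=|y|=1\\x\ne y}}A_xA_y,\qquad \Theta=E\big[H^{\kappa-1}-(H-1)^{\kappa-1}\big],\qquad \Xi=\mathbf E\Big[W^\kappa-\sum_{|x|=1}(A_xW^x)^\kappa\Big],$$
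the last two for $\kappa<2$ only, and
$$\mathsf c=\frac{\pi\,\Theta\,\Xi}{|\sin\pi\kappa|\,m'(\kappa)}\quad(\kappa<2),\qquad \mathsf c=\frac{\mathsf b}{m'(2)}\quad(\kappa=2),\qquad \mathsf c=\frac{\mathsf b}{1-m(2)}\quad(\kappa>2).\tag{1}$$

For a convergent nonnegative sequence $w=(w_k)_{k\ge0}$, write $\|w\|$ for its supremum norm and set
$$\bar w_k=\tfrac12(w_k+w_{k+1}),\qquad w^\#=\sup_k\bar w_k,\qquad\langle w\rangle=(w_\infty,w^\#).$$
Then $w_\infty\le w^\#\le\|w\|\le2w^\#$.

Call $f:\mathbb R^2\to\mathbb R$ *admissible* if it is Lipschitz and vanishes near the origin. For $\kappa<2$, let $d=\Gamma(\kappa+1)\Theta/m'(\kappa)$. Proposition 6 shows that the formula
$$\nu(f)=d\int_0^\infty\mathbf E\Big[f(t\langle\mathbf W\rangle)-\sum_{|x|=1}f(tA_x\langle\mathbf W^x\rangle)\Big]\frac{dt}{t^{1+\kappa}},\qquad f\text{ admissible},\tag{2}$$
defines a measure $\nu$ on $\{(u,v):0\le u\le v,\ v>0\}$. For $\kappa\ge2$ put $\nu=0$.

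Take a Poisson process of points $(t,u,v)$ with intensity $dt\otimes\nu$. Put $v_t=v$ at its points and $v_t=0$ at all other times. Let $S$ be the Lévy process with no negative jumps such that
$$S_0=W,\qquad Ee^{-\lambda(S_t-S_0)}=e^{t\mathsf c\lambda^\alpha}.$$
For $\kappa<2$ we take $S-S_0$ to be the compensated sum of the marks $u$.

Let $\sigma$ be the first zero of $S$ and $\zeta=\int_0^\sigma dt/S_t$. Let $\chi$ be the inverse of $t\mapsto\int_0^tdr/S_r$, with $\chi=\sigma$ on $[\zeta,\infty)$. By Lamperti's theorem, $Y_a=S_{\chi(a)}$ is a CSBP with finite extinction time $\zeta$, and
$$Ee^{-\lambda Y_a}=e^{-W\mathsf u_a(\lambda)},\qquad \mathsf u_a(\lambda)=\big(\lambda^{1-\alpha}+(\alpha-1)\mathsf c\,a\big)^{-1/(\alpha-1)}.$$
The *spiked graph* of $Y$ is $\mathcal G=\bigcup_{0\le a\le\zeta}\{a\}\times J_a$, where
$$J_0=[\inf_k\bar W_k,\ \sup_k\bar W_k],\qquad J_a=[Y_{a-},\ Y_{a-}+v_{\chi(a)}]\quad(a>0).$$
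Thus a jump of size $u$ is drawn as a spike of height $v\ge u$.

### 1.4 New results

Let $y_n(a)=L^{(n)}_{\lfloor a\ell_n\rfloor}/2n$ and $\zeta_n=\min\{k:L_k^{(n)}=0\}$. Let $\mathcal G_n$ be the polygonal line through the points $(k/\ell_n,L_k^{(n)}/2n)$, $0\le k\le\zeta_n$.

**All statements in this subsection hold under $P^\omega$, for $\mathbf P$-almost every $\omega$ with $W>0$.**

**Theorem 1.** $\mathcal G_n$ converges in law to $\mathcal G$ for the Hausdorff distance on compact subsets of $\mathbb R^2$. If $\kappa<2$, then $\nu(v>u)>0$.

**Corollary 2.**

(a) $y_n\Rightarrow Y$, jointly in $L^p(0,\infty)$ for $1\le p<\infty$ and in finite-dimensional distributions on $(0,\infty)$, together with $\zeta_n/\ell_n\Rightarrow\zeta$.

(b) If $\kappa\ge2$, then $y_n\Rightarrow Y$ uniformly on $[\delta,\infty)$ for every $\delta>0$.

(c) If $\kappa<2$ and $0<a<b$, no subsequence of $(y_n)$ converges in law in $D[a,b]$ for any of the topologies $J_1,J_2,M_1,M_2$.

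(d) For $a,\lambda>0$ and $k=\lfloor a\ell_n\rfloor$,
$$nP^\omega(L_k^{(1)}>0)\to W\mathsf u_a(\infty),\qquad E^\omega\big[e^{-\lambda L_k^{(1)}/2n}\,\big|\,L_k^{(1)}>0\big]\to1-\frac{\mathsf u_a(\lambda)}{\mathsf u_a(\infty)}.$$

**Theorem 3 (the largest local time).** If $\kappa\ge2$, put $\gamma=1$. If $\kappa<2$, the function
$$\Lambda(p)=\int\big[(1-u)^p\mathbf 1_{\{v<1\}}-1+pu\big]\,\nu(du,dv)$$
has a unique positive zero $\gamma$, and $\kappa-1<\gamma\le1$. In all cases, with $B$ a $\mathrm{Beta}(1,\gamma)$ variable,
$$\frac1{2n}\max_kL_k^{(n)}\Rightarrow\max\Big(\mathbf W^\#,\frac WB\Big),\qquad P^\omega\Big(\max_kL_k^{(1)}>2r\Big)\sim\frac{\gamma W}r\quad(r\to\infty).$$

For the CSBP itself, and for critical Galton–Watson processes attracted to it [BV], the corresponding constant is $\kappa-1$. So when $\kappa<2$, the CSBP gives the wrong law for the maximum.

**Theorem 4 (deterministic times).** Suppose also that $(|X_{\lfloor tn\ell_n\rfloor}|/\ell_n)_{t\ge0}\Rightarrow\mathcal H$, a multiple of the $\alpha$-stable height process. (By [AR, Theorem 6.1] and [dR, Theorem 1], this holds under the assumptions of [K].) Let $\mathcal L_t^a$ be the occupation density of $\mathcal H$. Then, jointly with this convergence and jointly for finitely many $a>0$,
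$$\big(n^{-1}L_{\lfloor a\ell_n\rfloor}(\lfloor tn\ell_n\rfloor)\big)_{t\ge0}\Rightarrow(\mathcal L_t^a)_{t\ge0}\quad\text{locally uniformly}.$$

The main theorem of [K] follows from the one-dimensional case of Corollary 2(a). In the notation of [K], $\mathsf c$ equals $C_\infty c_\kappa|\Gamma(1-\kappa)|$, $C_\infty c_2$ or $c_0$, where $C_\infty=EH^{-2}$. So (1) also evaluates the tail constant $c_\kappa$ of [dR]. For $\kappa=2$, the branching mechanism printed in [K] is half of ours; ours is the one consistent with the survival estimate in [K]. The lattice case with $\kappa<2$ is not treated here.

**Sources of the method.** The block decomposition and the cut at generation $\log^2n$ come from [AR, dR]. Section 3 is inspired by implicit renewal theory [G, JO]. The stability argument for the time change follows [CPU]. Limits with decorated jumps are known for other processes; see [Wh, Chapter 15] and [FFMT].

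## 2. Blocks

Fix $s\in(1,\alpha)$. Then $m(s)<1$ and $\mathbf EW_1^s<\infty$. Since $E\hat A^{s-1}=m(s)<1$, the variable $H$ is finite. By Jensen's inequality, $m(s)<1$ also forces the root to have at least two children with positive probability.

We often use the von Bahr–Esseen inequality $E|\sum D_i|^s\le2\sum E|D_i|^s$ for martingale differences. The constant $C$ may change from line to line.

The walk is recurrent. Indeed, the probability $\beta$ of never hitting $e^*$ satisfies $\beta=\Sigma/(1+\Sigma)$, where $\Sigma=\sum_{|x|=1}A_x\beta^x$. Since $\mathbf E\Sigma=\mathbf E\beta$, we get $\beta=0$.

Let $\mathbb P_i$ be the joint law of $\omega$ and of the walk up to $\tau^i$. The *type* $N_x$ of $x$ is the number of steps from $x^*$ to $x$ up to that time. With $Z_k=\sum_{|x|=k}N_x$, we have $L_k^{(i)}=2\bar Z_k$.

Let $G_j$ denote a Gamma variable with shape $j$ and scale $1$. Given $\omega$, the types form a branching Markov chain [AR, Lemma 3.1]. If $N_x=j$, the types of the children $y$ of $x$ are negative multinomial: given $G_j$, they are independent Poisson variables with means $A_yG_j$. Hence, under $\mathbb P_i$, the types form a multitype Galton–Watson tree and $Z$ is a martingale. Under $\mathbb P_j$,
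$$E^\omega N_x=jc(x),\qquad E^\omega Z_1^2=j(j+1)W_1^2+jW_1,\qquad\mathbb E_j\sum_{\substack{|x|=|y|=1\\x\ne y}}N_xN_y=j(j+1)\mathsf b.\tag{3}$$
In particular, conditional Jensen gives $\mathbb E_jZ_1^s\le Cj^s$.

The *block* $\mathcal B$ of the root consists of $e$ and all $x$ such that $N_y\ge2$ for $e<y\le x$. Its *exits* are the type-1 children of its vertices. The block of any other visited vertex is defined in the same way in its subtree. Let $\xi$ be the number of exits, and set
$$T=\sum_{x\in\mathcal B}N_x,\qquad M_k=\sum_{x\in\mathcal B,\,|x|=k}N_x+\#\{\text{exits in generations}\le k\}.$$
The sequence $M$ is eventually equal to $\xi$. It is a martingale, because
$$M_{k+1}-M_k=\sum_{x\in\mathcal B,\,|x|=k}\Big(\sum_{y^*=x}N_y-N_x\Big).\tag{4}$$

Define a probability measure on $\{1,2,\dots\}$ by $\mu(j)=jE[H^{-2}(1-1/H)^{j-1}]$.

**Lemma 5.** There is $\rho<1$ such that the following hold.

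(i) $\mathbb E_i\sum_{x\in\mathcal B,|x|=k}N_x^s\le Ci^s\rho^k$.

(ii) $\mathbb E_i\sup_{l\ge k}|M_l-M_k|^s\le Ci^s\rho^k$, and $\mathbb E_1Z_k^s\le C(k+1)$.

(iii) $\mathbb E_i\|M/i-\mathbf W\|\to0$ as $i\to\infty$, and $\mathbf E\|\mathbf W\|^s<\infty$.

(iv) $\mathbb E_1\#\{x\in\mathcal B:N_x=j\}=\mu(j)/(j\mu(1))$. Hence $\mathbb E_1T=1/\mu(1)$.

*Proof.* Let $\hat N$ be the Markov chain that moves from $i$ to $1+\mathrm{Poisson}(\hat AG_{i+1})$, and let $p$ be its kernel. Size-biasing a negative binomial variable gives $ip(i,j)=j\,\mathbb E_i\#\{|x|=1:N_x=j\}$. By induction, if $x_0,\dots,x_k$ is the ancestral line of $x$,
$$\mathbb E_i\sum_{|x|=k}N_xF(N_{x_0},\dots,N_{x_k})=i\,E_iF(\hat N_0,\dots,\hat N_k).\tag{5}$$

(i) Let $V(i)=i^{s-1}$. Jensen's inequality gives $pV(i)\le1+m(s)(i+1)^{s-1}$. So $pV\le\rho_0V$ outside a finite set, for some $\rho_0<1$. In particular $\sup_kp^kV(1)<\infty$.

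Let $p_0$ be $p$ killed on entering $1$. For a constant $K>0$,
$$p_0(V+K)(i)\le pV(i)+K(1-p(i,1)).$$
On the finite set, this is less than $V(i)+K$ for large $K$, since $p(i,1)>0$. Elsewhere it is at most $\frac{\rho_0+K}{1+K}(V(i)+K)$. Thus $p_0(V+K)\le\rho(V+K)$ for some $\rho<1$, and (5) gives (i).

(ii) Apply the von Bahr–Esseen and Doob inequalities to (4), and use (i). The same argument applies to $Z$, using $\mathbb E_1\sum_{|x|=k}N_x^s=p^kV(1)\le C$.

(iii) By the quenched law of large numbers, $N_x/i\to c(x)>0$ for every $x$. Hence $M_k/i\to W_k$ for fixed $k$. The convergence holds in $L^1$, since $M_k/i$ is bounded in $L^s$. Part (ii) controls the later terms of $M/i$ uniformly in $i$, and by Fatou's lemma it also controls those of $\mathbf W$.

(iv) If $\hat N_0-1$ is Poisson with mean $(H-1)G_2$, then $\hat N_0$ has law $\mu$, and
$$E[e^{-\lambda G_{\hat N_0+1}}\mid H]=E[(1+\lambda)^{-\hat N_0-1}\mid H]=(1+\lambda H)^{-2}.$$
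So $\hat N_1-1$ is distributed as a Poisson variable with mean $\hat AHG_2$. Since $\hat AH$ has the law of $H-1$, the measure $\mu$ is invariant. The chain is irreducible, so its mean number of visits to $j$ during an excursion from $1$ is $\mu(j)/\mu(1)$. Now use (5). ∎

In particular $\mathbb E_i\xi=i$, $\mathbb E_i\|M\|^s\le Ci^s$ and $\mathbf EW=1$.

## 3. Large blocks

Put $b_r=\mu(1)r\ell_r$ and $\Psi(q)=\mathbb E_1[(1-q)^\xi-1+q\xi]$.

**Proposition 6.** The following hold as $r\to\infty$.

(i) If $\kappa<2$, formula (2) defines a measure, and $b_r\mathbb E_1f(\langle M\rangle/r)\to\nu(f)$ for admissible $f$. This measure satisfies $\nu(t\,\cdot)=t^{-\kappa}\nu$. Its $u$-marginal on $(0,\infty)$ is $d\,\Xi\,u^{-1-\kappa}du$, with $0<\Xi<\infty$.

(ii) In all cases, $b_r\Psi(\lambda/r)\to\mathsf c\lambda^\alpha$ for $\lambda>0$.

(iii) If $\kappa\ge2$, then $b_r\mathbb P_1(M^\#>\eta r)\to0$ for every $\eta>0$.

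(iv) If $\kappa<2$, then $\nu(v>u)>0$.

*Proof.* Put $M^e=M$. For $x\ne e$, let $M^x$ be the martingale of the block of $x$ if $N_x\ge2$, and the constant sequence $N_x$ otherwise. If $F$ vanishes on the constant sequences $0$ and $1$, then
$$F(M)=\sum_{x\in\mathcal B}\Big[F(M^x)-\sum_{y^*=x}F(M^y)\Big],$$
because the sum telescopes. By Lemma 5(iv),
$$\mu(1)\,\mathbb E_1F(M)=\sum_{j\ge1}\frac{\mu(j)}j\,\mathbb E_j\Big[F(M)-\sum_{|x|=1}F(M^x)\Big],\tag{6}$$
provided that the bracket is nonnegative, or that the right side is finite with the bracket replaced by its absolute value.

**Proof of (i).** We have $H\overset{d}{=}1+\hat AH$, $E\hat A^{\kappa-1}=1$ and $E\hat A^{\kappa-1}\log^+\hat A<\infty$, and $\log\hat A$ is non-arithmetic. Under these conditions the Kesten–Goldie theorem [G, Theorem 4.1] states that
$$P(H>x)\sim\frac{\Theta}{(\kappa-1)m'(\kappa)}\,x^{1-\kappa}.$$
Karamata's Abelian theorem then gives
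$$\mu(j)/j=E[H^{-2}(1-1/H)^{j-1}]\sim d\,j^{-1-\kappa}.\tag{7}$$

Let $F(w)=f(\langle w\rangle)$. This function is Lipschitz and vanishes when $\|w\|\le\eta$, for some $\eta>0$. It is unchanged if a zero is put in front of $w$. For finitely many nonnegative sequences $w^i$ with norms $a_i$, we claim that
$$\Big|F\Big(\sum_iw^i\Big)-\sum_iF(w^i)\Big|\le C\min\Big(\sum_ia_i,\ \sum_{i\ne l}a_ia_l\Big).\tag{8}$$
The left side vanishes if $\sum a_i\le\eta$. It is always at most $C(\sum a_i-\max a_i)$. Since $(\sum a_i)(\sum a_i-\max a_i)\le\sum_{i\ne l}a_ia_l$, the claim follows.

Under $\mathbb P_j$, the sequence $M$ is the sum of $(j,0,0,\dots)$ and the sequences $(0,M_0^x,M_1^x,\dots)$ for $|x|=1$. Given the types in generation 1, the $M^x$ are independent, and $\|M^x\|$ has mean at most $CN_x$. Put $\varphi(x)=\min(x,x^2)$ and note that $|F(w)|\le C\varphi(\|w\|)$. Then (8) and (3) give
$$\mathbb E_j\Big|F(M/r)-\sum_{|x|=1}F(M^x/r)\Big|\le C\,\mathbb E_j\varphi\Big(\frac{j+Z_1}r\Big)\le C\,\mathbf E\varphi\Big(\frac jr(1+W_1)\Big).\tag{9}$$

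Now let $j/r\to t>0$. By Lemma 5(iii), $\mathbb E_jF(M/r)\to\mathbf EF(t\mathbf W)$. Apply the same fact to each child, using $N_x/j\to A_x$. The conditional mean of the sum over children is bounded by $CZ_1/r$, which is bounded in $L^s$. Hence
$$\mathbb E_j\sum_{|x|=1}F(M^x/r)\to\mathbf E\sum_{|x|=1}F(tA_x\mathbf W^x).$$

For large $r$, apply (6) to $F(\cdot/r)$ and multiply by $r^\kappa$. Write the sum as an integral over $t$, with $j=\lceil tr\rceil$. By (7) and (9), the integrand is bounded by a multiple of the decreasing function $t^{-1-\kappa}\mathbf E\varphi(t(1+W_1))$. Its integral is $C\mathbf E(1+W_1)^\kappa<\infty$. By dominated convergence, $b_r\mathbb E_1F(M/r)$ tends to the right side of (2).

This limit is a positive functional of $f$. By the Riesz theorem it is given by a Radon measure $\nu$ when $f$ has compact support. Taking a bounded cutoff function for $f$ shows that
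$$\mathbb P_1(\|M\|>r)\le Cr^{-\kappa}.\tag{10}$$
Since $\kappa>1$, uniform integrability extends the representation to all admissible $f$. The scaling property is clear from (2).

The proof of (9) also bounds $\mathbf E|F(t\mathbf W)-\sum_xF(tA_x\mathbf W^x)|$ by $C\mathbf E\varphi(t(1+W_1))$. So Fubini's theorem applies in (2). For $f(u,v)=h(u)$ it gives $\nu(f)=d\,\Xi\int h(t)t^{-1-\kappa}dt$, and in particular $\Xi<\infty$. Finally $\Xi>0$, because with positive probability $W=\sum_xA_xW^x$ has two positive terms.

**Proof of (ii) for $\kappa<2$.** By (i), $\mu(1)\mathbb P_1(\xi>r)\sim(d\,\Xi/\kappa)r^{-\kappa}$. The Abelian theorem [BGT, Theorem 8.1.6] gives
$$\mu(1)\Psi(q)\sim|\Gamma(1-\kappa)|\,(d\,\Xi/\kappa)\,q^\kappa=\mathsf c\,q^\kappa.$$

**Proof of (ii) for $\kappa\ge2$.** Use (6) with $F(w)=(1-q)^{w_\infty}-1+qw_\infty$. The bracket is nonnegative, and its mean is
$$e_j(q)=\mathbb E_j\Big[\prod_{|x|=1}(1-z_x)-1+\sum_{|x|=1}z_x\Big],\qquad z_x=\mathbb E\big[1-(1-q)^{M_\infty^x}\,\big|\,N_x\big].$$
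Here $qN_x-C(qN_x)^s\le z_x\le qN_x$. By the Bonferroni inequalities, the expression inside $\mathbb E_j$ lies between $\frac12(1-\sum z_x)\sum_{x\ne y}z_xz_y$ and $\frac12\sum_{x\ne y}z_xz_y$. It is also at most $\sum z_x$.

The variables $(Z_1/j)^2$ under $\mathbb P_j$ are uniformly integrable, because $Z_1/j$ is an average of $j$ identically distributed square-integrable variables. Use (3), and for the lower bound restrict to $\{qZ_1\le\delta\}$ with $\delta$ small. This gives
$$e_j(q)\le\min\big(\tfrac12\mathsf bq^2j(j+1),\,qj\big),\qquad e_j(q)\sim\tfrac12\mathsf bq^2j(j+1)\quad\text{uniformly as }qj\to0.$$

Let $U(r)=\sum_{j\le r}(j+1)\mu(j)$. We show below that $U$ is slowly varying. Karamata's theorem then gives $r\sum_{j>r}\mu(j)=o(U(r))$, and therefore
$$\mu(1)\Psi(q)\sim\tfrac12\mathsf b\,q^2U(1/q).\tag{11}$$
If $\kappa>2$, then $U(\infty)=2EH=2/(1-m(2))$, which proves (ii).

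If $\kappa=2$, the definition of $\mu$ gives
$$\frac12\sum_j(j+1)\mu(j)\Big(1-\frac1r\Big)^{j-1}=\sum_{k\ge0}E\Big[\Pi_k\Big(1+\frac{H-1}r\Big)^{-3}\Big].\tag{12}$$
Let $0<\varepsilon<1$. For $k\ge1$ we have $H-1\ge\Pi_k$, so the $k$-th term is at most $\min(1,r^\varepsilon m(2-\varepsilon)^k)$. Hence (12) is at most $\varepsilon\log r/|\log m(2-\varepsilon)|+O_\varepsilon(1)$.

For the lower bound, tilt by the density $\Pi_k$. Then $(\log\Pi_i)_{i\le k}$ is a random walk with mean step $m'(2)$. Also $H\le(k+H')\max_{i\le k}\Pi_i$, where $H'$ has the original law of $H$. By the law of large numbers, the $k$-th term tends to $1$ uniformly for $k\le(1-\varepsilon)\log r/m'(2)$.

Letting $\varepsilon\to0$ shows that (12) is asymptotic to $\log r/m'(2)$. Karamata's Tauberian theorem gives $U(r)\sim2\log r/m'(2)$, and (11) proves (ii).

**Proof of (iii).** Let
$$\Phi(\lambda)=\mathbb E_1[e^{-\lambda\xi}-1+\lambda\xi]=\Psi(1-e^{-\lambda})+\lambda^2/2+O(\lambda^3).$$
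By (ii), $b_r(4\Phi(\lambda/r)-\Phi(2\lambda/r))\to0$. On the other hand,
$$4\Phi(\lambda)-\Phi(2\lambda)=\mathbb E_1\int_0^{\lambda\xi}2(1-e^{-x})^2dx\ge\tfrac12\mathbb E_1(\lambda\xi-1)^+.$$
Doob's inequality now gives $\mathbb P_1(\|M\|>2r/\lambda)\le\mathbb E_1(\lambda\xi/r-1)^+=o(1/b_r)$.

**Proof of (iv).** Let $k_r$ be the first generation in which $\mathcal B$ has a vertex of type at least $r$. By (7), the mean number of such vertices in $\mathcal B$ is at least $C^{-1}r^{-\kappa}$. Apply Lemma 5(i) to the vertices of $\mathcal B$ in generation $k_r$, and then use (10). For any $K\ge1$, this bounds the same mean by
$$C\,\mathbb E_1\big[(\|M\|/r)^s;\,k_r<\infty\big]\le CK^s\mathbb P_1(k_r<\infty)+CK^{s-\kappa}r^{-\kappa}.$$
Taking $K$ large gives $\liminf r^\kappa\mathbb P_1(k_r<\infty)>0$.

The centred variable $\bar W_0-W$ is not almost surely zero. Otherwise, conditioning on generation 1 would give $W_1=1$. Then all $A_x\le1$, so $m(\kappa)\le m(s)<1$, a contradiction. Put $3\delta=\mathbf E(\bar W_0-W)^+>0$. By Lemma 5(iii), $\mathbb E_j(\bar M_0-\xi)^+\ge2\delta j$ for large $j$.

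Condition on the types up to generation $k_r<\infty$. Then
$$\bar M_{k_r}-\xi=\sum_{y\in\mathcal B,\,|y|=k_r}(\bar M_0^y-M_\infty^y)$$
is a sum of independent centred variables, one of which comes from a vertex of type at least $r$. By Jensen's inequality, $(\bar M_{k_r}-\xi-\delta r)^+$ has conditional mean at least $\delta r$ for large $r$. Applying (i) to $f=(v-u-\delta)^+$ gives $\nu(f)>0$. ∎

## 4. Averaging the deep environment

Let $g=\lceil\log^2n\rceil$. Let $Q_n$ be the law of the walk up to $\tau^n$ when the environment is fixed up to generation $g$ and averaged beyond it.

**Lemma 7.** Let $\mathcal D_n$ be deterministic families of polynomially many $[0,1]$-valued functions of $(X_j)_{j\le\tau^n}$. Almost surely, $\max_{\Phi\in\mathcal D_n}|E^\omega\Phi-Q_n\Phi|\to0$.

*Proof.* Resample the environment below a vertex $x$ of generation $g$. The two walks can be coupled until they visit $x$, so $E^\omega\Phi$ changes by at most $1\wedge nc(x)$. The Efron–Stein inequality gives
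$$\mathbf E(E^\omega\Phi-Q_n\Phi)^2\le\mathbf E\sum_{|x|=g}(1\wedge nc(x))^2\le n^sm(s)^g.$$
This decays faster than any power of $n$. Apply the Borel–Cantelli lemma. ∎

**Lemma 8.** For almost every $\omega$, in $Q_n$-probability,
$$\max_{k\le g}|Z_k/n-W_k|\to0,\qquad n^{-s}\sum_{|x|=g}N_x^s\to0.$$

*Proof.* The types up to generation $g$ have the same law under $Q_n$ and $P^\omega$. By Lemma 5(ii), $\sum_k(k+1)^{-3}\mathbb E_1Z_k^s<\infty$. So almost surely, for one excursion,
$$\sum_{|x|=k}E^\omega N_x^s\le E^\omega Z_k^s\le C(\omega)(k+1)^3.$$
For $n$ independent excursions, the von Bahr–Esseen inequality gives
$$\sum_{k\le g}E^\omega|Z_k-nW_k|^s\le C(\omega)ng^4,\qquad E^\omega\sum_{|x|=g}N_x^s\le Cn^s\sum_{|x|=g}c(x)^s+C(\omega)ng^3.$$
Finally, $\sum_{|x|=k}c(x)^s\to0$ almost surely, since its mean is $m(s)^k$. ∎

## 5. Proof of Theorem 1

Weak convergence on a Polish space is determined by countably many bounded continuous functions. By Lemma 7, it therefore suffices to prove the convergence under $Q_n$. Fix $\omega$ as in Lemma 8, with $W>0$. Write $L_k=L_k^{(n)}$, and write "w.h.p." for "with $Q_n$-probability tending to one".

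### Step 1. A random walk of blocks

Call the blocks of the visited vertices of generation $g$ the *initial blocks*. For $k\ge g$, let $I_k$ be the sum of their martingales at time $k-g$. Lemmas 5(ii) and 8, with the von Bahr–Esseen and Doob inequalities, give
$$\sup_{k\ge g}|I_k/n-W|\to0\quad\text{in probability}.\tag{13}$$

List the type-1 vertices of generations greater than $g$ in breadth-first order as $x_1,\dots,x_R$. Let $R_k=\#\{i:|x_i|\le k\}$. Their blocks and the initial blocks partition the visited vertices of generations at least $g$.

Reveal the initial blocks first, and then the blocks of $x_1,x_2,\dots$ in turn. Each $x_i$ is the first unexplored exit, so it is known before its block is revealed. By the branching property, that block has law $\mathbb P_1$ given the past. Continuing with independent blocks after $R$, we get an i.i.d. sequence $(M^i,\xi_i,T_i)$. Put
$$S_t^n=\frac1n\Big(I_\infty+\sum_{i\le b_nt}(\xi_i-1)\Big).$$
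The first zero of $S^n$ is $R/b_n$. Summing (4) over all blocks gives, for $k\ge g$,
$$\frac{L_k}{2n}=\frac{\bar I_k-I_\infty}n+S^n_{R_k/b_n}+\frac1n\sum_{i\le R_k}\big(\bar M^i_{k-|x_i|}-\xi_i\big).\tag{14}$$

Proposition 6 and the classical limit theorems for i.i.d. sums give the joint convergence in law
$$S^n\to S\ \text{ in }J_1,\qquad\{(i/b_n,\langle M^i\rangle/n)\}_{i\ge1}\to\{(t,u,v)\},\qquad R/b_n\to\sigma.\tag{15}$$
The second statement means convergence of the finitely many points with $v>\eta$ in a bounded time interval, for each $\eta>0$.

For $\kappa<2$, the first two statements are the point process and stable limit theorems for regularly varying i.i.d. vectors [Re, Chapters 6–7]. For $\kappa\ge2$, the identity
$$\mathbb E_1e^{-\lambda(\xi-1)/n}=1+e^{\lambda/n}\Psi(1-e^{-\lambda/n})$$
and Proposition 6(ii) give convergence of the marginals. For random walks this implies functional convergence, by Skorokhod's theorem. The limiting point process is empty by Proposition 6(iii).

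The third statement holds because $S$ takes negative values immediately after $\sigma$, and $\inf_{[0,t]}S>0$ for $t<\sigma$. Since $\sigma$ is a predictable time, we also have $v_\sigma=0$ almost surely.

### Step 2. The clock

We have $R\le n^2\log n$ w.h.p. By Lemmas 5(i) and 8, w.h.p. no block of the partition has a vertex $g$ generations below its root. On these events $\zeta_n\le g(R+2)\le n^3$. Moreover, only the indices $R_{k-g}<i\le R_k$ contribute to the sum in (14). Call these indices *active at $k$*.

Let $Z^*=\max_kZ_k$. By Lemma 8 and the martingale property after generation $g$, the sequence $Z^*/n$ is tight. So w.h.p. at most $gZ^*\le ng^2$ indices are active at any $k$. Also, w.h.p., for all $k$,
$$\sum_{i\le R_{k-g}}T_i\le\sum_{j\le k}Z_j\le2gZ^*+\sum_{i\le R_k}T_i.$$
Put $\chi_n(a)=R_{\lfloor a\ell_n\rfloor}/b_n$. Since $\mathbb E_1T=1/\mu(1)$ and $ng^2=o(b_n)$, the law of large numbers gives
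$$\sup_{a\ge0}\Big|\chi_n(a)-\int_0^ay_n\Big|\to0\quad\text{in probability}.\tag{16}$$

### Step 3. Small blocks cancel uniformly

Fix $\eta>0$, and call block $i$ *big* if $(M^i)^\#>\eta n$. Fix $k$. For the first $ng^2$ indices active at $k$, set
$$D_i=(\bar M^i_{k-|x_i|}-\xi_i)\,\mathbf 1_{\{i\text{ is not big}\}},$$
and set $D_i=0$ for all other indices. This choice of indices is predictable in the exploration of Step 1.

For each $j$ we have $\mathbb E_1(\bar M_j-\xi)=0$ and $|\bar M_j-\xi|\le M^\#$. Since $M^\#\in L^s$, it follows that
$$|D_i|\le\eta n,\qquad|E[D_i\mid\text{past}]|\le C_\eta n^{1-s},\qquad E[D_i^2\mid\text{past}]\le C_\eta n^{2-s}.$$
Take $\beta=(s-1)/2$ and $\lambda=\pm\beta\log n/(\eta n)$. From $e^x\le1+x+x^2e^{|x|}$ we get
$$E[e^{\lambda D_i}\mid\text{past}]\le\exp(C_\eta n^{\beta-s}\log^2n).$$
There are at most $ng^2$ selected indices, and $1+\beta-s<0$. Hence $E\exp(\lambda\sum D_i)\le2$ for large $n$. With $K=4/\beta$, Markov's inequality gives $Q_n(|\sum D_i|>K\eta n)\le4n^{-4}$.

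Take a union bound over $k\le n^3$, and use (13) and (14). W.h.p., for all $k\ge g$,
$$\Big|\frac{L_k}{2n}-S^n_{R_k/b_n}-\frac1n\sum_{i\text{ big, active at }k}\big(\bar M^i_{k-|x_i|}-\xi_i\big)\Big|\le(K+1)\eta.\tag{17}$$
The constant $K$ does not depend on $\eta$.

### Step 4. Convergence of the clock

By Skorokhod's representation theorem, realise all the systems on one space so that (15) holds almost surely. It suffices to show that $\mathcal G_n\to\mathcal G$ in probability on this space. Passing to subsequences, we may assume that the estimates of Lemma 8 and Steps 1–3 hold almost surely for large $n$, for each rational $\eta>0$.

For fixed $\eta$, the number of big blocks among the first $R$ stays bounded, and so do their rescaled marks. Each is active for $g=o(\ell_n)$ generations. By (17) and Lemma 8, the functions $y_n$ are therefore uniformly bounded, and $\int_0^a|y_n-S^n\circ\chi_n|\to0$ for each $a$.

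By (16), every subsequence of $(\chi_n)$ has a further subsequence converging locally uniformly. Its limit $\tilde\chi$ is Lipschitz and nondecreasing, with $\tilde\chi(0)=0$ and $\tilde\chi\le\sigma$. The limit points of $S^n_{\chi_n(a)}$ lie in $\{S_{\tilde\chi(a)-},S_{\tilde\chi(a)}\}$. Hence
$$S_{\tilde\chi(a)-}\le\tilde\chi'(a)\le S_{\tilde\chi(a)}\quad\text{for almost every }a.$$
While $\tilde\chi<\sigma$, the left side is positive. So $\tilde\chi$ is strictly increasing there, and spends zero time in the countable set of jump times of $S$. Thus $\tilde\chi'=S\circ\tilde\chi$ almost everywhere until $\tilde\chi$ reaches $\sigma$, which forces $\tilde\chi=\chi$. We conclude that $\chi_n\to\chi$ locally uniformly.

### Step 5. The profile near a given level

Let $k_n\ge g$ with $k_n/\ell_n\to a$, and put $t=\chi(a)$. Both $R_{k_n}/b_n$ and $R_{k_n-g}/b_n$ tend to $t$.

Suppose $v_t=0$. For each $\eta$, no big block is active at $k_n$ when $n$ is large. So (17) gives $L_{k_n}/2n\to S_t=Y_a$.

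Suppose $v_t>0$, so that $0<t<\sigma$. Let $i_n$ be the index whose point in (15) converges to $(t,u,v)$. For each $\eta<v_t$, it is eventually the only big block that can be active at $k_n$. By $J_1$ convergence, for any $t_n\to t$,
$$S^n_{t_n}=S_{t-}+\mathbf 1_{\{t_n\ge i_n/b_n\}}\,\xi_{i_n}/n+o(1).$$
Hence (17) gives
$$\frac{L_{k_n}}{2n}=Y_{a-}+\mathbf 1_{\{k_n\ge|x_{i_n}|\}}\,\frac1n\bar M^{i_n}_{k_n-|x_{i_n}|}+o(1).\tag{18}$$
All limit points of (18) lie in $J_a$.

Both endpoints of $J_a$ occur as such limits. Indeed, $|x_{i_n}|/\ell_n\to a$, because $\chi$ is strictly increasing on $[0,\zeta]$. For the lower endpoint take $k_n=|x_{i_n}|-1$. For the upper endpoint choose $k_n$ so that $k_n-|x_{i_n}|\le g$ maximises $\bar M^{i_n}$.

Finally, $L_k/2n=\bar W_k+o(1)$ uniformly for $k<g$, by Lemma 8. Since $W\in J_0$, all limit values at $a=0$ lie in $J_0$, and both endpoints of $J_0$ occur.

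### Step 6. Extinction and conclusion

Step 5 gives $\liminf\zeta_n/\ell_n\ge\zeta$. For the reverse inequality, fix $a,\delta>0$. Rousselin's estimate, stated in Section 1.2, gives $\mathbb P_1(Z_{\lfloor\delta\ell_n\rfloor}>0)\le C_\delta/n$. A union bound over excursions gives $\mathbb P_j(Z_k>0)\le j\,\mathbb P_1(Z_k>0)$. By the branching property,
$$Q_n\big(Z_{\lfloor a\ell_n\rfloor}\le\varepsilon n,\ \zeta_n>(a+\delta)\ell_n\big)\le C_\delta\varepsilon.$$
On $\{\zeta\le a\}$, Step 5 gives $Z_{\lfloor a\ell_n\rfloor}/n\to0$. So the probability of $\{\zeta\le a,\ \zeta_n>(a+\delta)\ell_n\}$ tends to zero. Thus $\zeta_n/\ell_n\to\zeta$ in probability, and almost surely along a further subsequence.

The sets $\mathcal G_n$ now lie in a common compact set. Each $J_a$ is an interval, so Step 5 shows that every limit point of points of $\mathcal G_n$ belongs to $\mathcal G$. Conversely, both endpoints of each segment $\{a\}\times J_a$ are limits of vertices of $\mathcal G_n$. By the intermediate value theorem, every point of that segment is a limit of points of $\mathcal G_n$.

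Hence $\mathcal G$ is compact and $\mathcal G_n\to\mathcal G$. The last assertion of the theorem is Proposition 6(iv). ∎

## 6. Consequences

### Proof of Corollary 2

Realise the convergence $\mathcal G_n\to\mathcal G$ almost surely. Then $\zeta_n/\ell_n\to\zeta$, and the $y_n$ are uniformly bounded. Also $y_n(a_n)\to Y_a$ whenever $a_n\to a>0$ and $v_{\chi(a)}=0$.

For fixed $a>0$, the time $\chi(a)$ is predictable, so $v_{\chi(a)}=0$ almost surely. This and bounded convergence prove (a). If $\kappa\ge2$, there are no spikes and $Y$ is continuous, which proves (b).

For (d), put $k=\lfloor a\ell_n\rfloor$. The excursions are i.i.d. under $P^\omega$, so (a) gives
$$P^\omega(L_k^{(1)}=0)^n\to e^{-W\mathsf u_a(\infty)},\qquad\big(E^\omega e^{-\lambda L_k^{(1)}/2n}\big)^n\to e^{-W\mathsf u_a(\lambda)}.$$
Taking logarithms proves (d).

For (c), suppose a subsequence converges in law for $M_2$, the weakest of the four topologies. Convergence in $M_2$ implies convergence in $L^1$, so the limit has the law of $Y$ on $(a,b)$. Fix $a<a'<b'<b$. The supremum over $[a',b']$ is $M_2$-continuous at paths that are continuous at $a'$ and $b'$. Hence $\sup_{[a',b']}y_n\Rightarrow\sup_{[a',b']}Y$ along the subsequence.

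By Theorem 1, the limit is also $\sup_{r\in[a',b']}\max J_r$, which is at least $\sup_{[a',b']}Y$. We get a contradiction by showing that it is strictly larger with positive probability.

By Proposition 6(iv) and scaling, $\nu(v>u,\ v>x)>0$ for every $x$. The compensation formula then shows that, with positive probability, there is a point $(t,u,v)$ such that
$$\chi(a')<t<\chi(b'),\qquad v>u,\qquad v>\sup_{[0,t)}S.$$
After such a point, with positive probability $S$ reaches zero before rising by $(v-u)/2$. The top of this spike is then strictly above the whole path of $Y$. ∎

### Proof of Theorem 3

The largest ordinate of $\mathcal G$ is $\max(\mathbf W^\#,S^*)$, where $S^*=\sup_{0<t\le\sigma}(S_{t-}+v_t)$. The convergence in law therefore follows from
$$P(S^*\le y)=(1-W/y)^\gamma,\qquad y>W.\tag{19}$$
For $\kappa\ge2$, this is the gambler's ruin formula for Brownian motion.

**The exponent for $\kappa<2$.** Let $D_t=z-(S_t-S_0)$, killed at time $\inf\{t:v_t>D_{t-}\}$. For $0<z\le1$, let $h(z)$ be the probability that $D$ reaches $1$ alive.

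The process $D$ has no upward jumps. Scaling and the strong Markov property therefore give $h(zz')=h(z)h(z')$. Also $0\le h\le1$, and $h>0$ near $1$. So $h(z)=z^\gamma$ for some $\gamma\in[0,\infty)$, and scaling gives (19).

Start $D$ at $1/2$ and stop it on leaving $(1/4,1)$. By the Markov property, $D_t^\gamma\mathbf 1_{\{\text{alive}\}}$ is then a bounded martingale. By Itô's formula, its drift at a living state $z$ is
$$\int\big[(z-u)^\gamma\mathbf 1_{\{v<z\}}-z^\gamma+\gamma uz^{\gamma-1}\big]\,d\nu=z^{\gamma-\kappa}\Lambda(\gamma).$$
Hence $\Lambda(\gamma)=0$. The function $\Lambda$ is finite and convex on $[0,\infty)$, and $\Lambda(0)=-\nu(v\ge1)<0$. So $\gamma$ is its unique positive zero.

Direct integration gives
$$\int_\varepsilon^\infty\big[(1-u)_+^{\kappa-1}-1+(\kappa-1)u\big]\frac{du}{u^{1+\kappa}}=\frac{(1-\varepsilon)^\kappa-1+\kappa\varepsilon}{\kappa\varepsilon^\kappa}\to0\quad(\varepsilon\to0).$$
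By Proposition 6(i) and (iv), it follows that
$$\Lambda(\kappa-1)=-\int(1-u)^{\kappa-1}\mathbf 1_{\{u<1\le v\}}\,d\nu<0.$$
Thus $\gamma>\kappa-1$.

**One excursion.** Let $L_*^{(n)}=\frac12\max_kL_k^{(n)}$ and $p(r)=P^\omega(L_*^{(1)}>r)$. For $0<\delta<1$,
$$1-(1-p(r))^n\le P^\omega(L_*^{(n)}>r),$$
$$P^\omega\big(L_*^{(n)}>(1+2\delta)r\big)\le np(r)+P^\omega(L_*^{(n)}>\delta r)^2.$$
The second inequality is Hoffmann-Jørgensen's argument. Stop at the first $j$ with $L_*^{(j)}>\delta r$. If no single excursion exceeds $r$, the remaining excursions together must exceed $\delta r$.

Take $n=\lfloor\varepsilon r\rfloor$ with $\varepsilon\mathbf W^\#<\delta$. For $y\ge\delta$, the convergence just proved gives
$$P^\omega(L_*^{(n)}>yr)\to1-(1-\varepsilon W/y)^\gamma.$$
Insert this in the two inequalities. Let $\varepsilon\to0$ and then $\delta\to0$. We obtain $rp(r)\to\gamma W$.

Finally, $\mathbf Ep(r)\le\mathbb P_1(\max_kZ_k>r)\le1/r$. Fatou's lemma and $\mathbf EW=1$ give $\gamma\le1$. ∎

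### Proof of Theorem 4

Let $k=k_n$ and $h=h_n$ be integers with $k/\ell_n\to a>0$ and $h/\ell_n\to\varepsilon>0$. Put $\tilde L(j)=h^{-1}\sum_{k<l\le k+h}L_l(j)$. We first show that, for every $\delta>0$,
$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}P^\omega\Big(\max_{j\le\tau^n}|L_k(j)-\tilde L(j)|>\delta n\Big)=0.\tag{20}$$
Apply Lemma 7 to all $k,h\le n^2$, for each rational $\delta$. This lets us work under $Q_n$. Corollary 2(a) also holds under $Q_n$, since Theorem 1 was proved there.

Consider the blocks of all visited vertices of generation $k-g$. Let $z_1,\dots,z_K$ be their exits, in order of visit. The sequence $K/n$ is tight, because $K$ has conditional mean $Z_{k-g}$. By Lemma 5(i), w.h.p. none of these blocks reaches generation $k$. We work on that event.

The walk makes exactly one sojourn in the subtree of each $z_i$. All its visits to generations at least $k$ occur in these sojourns. Condition on the path with the sojourns removed. The sojourns are then independent annealed excursions, because the probability of a path factorises over disjoint, independent parts of the environment.

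Let $U_i$ and $\tilde U_i$ be the contributions of the $i$-th sojourn to $L_k$ and $\tilde L$. Both have conditional mean $2$. Since local times increase with time,
$$\max_{j\le\tau^n}|L_k(j)-\tilde L(j)|\le2+\max_{q\le K}\Big|\sum_{i\le q}(U_i-2)\Big|+\max_{q\le K}\Big|\sum_{i\le q}(\tilde U_i-2)\Big|.$$

By Lemma 5(ii), $U_i^s$ has conditional mean at most $Cg$. The von Bahr–Esseen and Doob inequalities show that the first maximum on the right is $o(n)$ in probability. In particular, $2K=L_k^{(n)}+o(n)$ in probability.

By Doob's inequality, the conditional probability that the second maximum exceeds $\delta n$ is at most $2/\delta$ times the conditional mean of $(2K-\tilde L(\tau^n))^+/n$. This variable is bounded by $2K/n$. By Corollary 2(a), it converges in law to
$$2\Big(Y_a-\frac1\varepsilon\int_a^{a+\varepsilon}Y_r\,dr\Big)^+,$$
which tends to zero as $\varepsilon\to0$. Restricting to $\{K\le Cn\}$ and then letting $C\to\infty$ proves (20).

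Corollary 2(a) also gives $\tau^n/(n\ell_n)\Rightarrow2\int_0^\infty Y>0$. So for fixed $t_0$ and a large integer $p$, the event $\{\tau^{pn}\ge t_0n\ell_n\}$ has limiting probability close to one. Applying (20) with $pn$ in place of $n$ extends it to the maximum over $j\le t_0n\ell_n$.

The process $\mathcal H$ spends zero time at any fixed level. The assumed invariance principle therefore gives, jointly and locally uniformly in $t$,
$$\frac1n\tilde L(\lfloor tn\ell_n\rfloor)\Rightarrow\frac1\varepsilon\int_0^t\mathbf 1_{\{a<\mathcal H_r\le a+\varepsilon\}}\,dr.$$
As $\varepsilon\to0$, the right side converges in probability to $\mathcal L_t^a$, locally uniformly in $t$ [DL, Proposition 1.3.3]. Together with (20), this proves the theorem. ∎
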